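# A short proof of the gap distribution for the regular octagon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Uyanik and Work computed the limiting distribution of gaps between slopes of saddle connections on the regular octagon. We give a short, self-contained proof. One inequality shows that vectors with consecutive slopes form five orbits of pairs, and one change of variables gives the density as a single formula. We construct no Poincaré section, and we quote no theorem on Veech surfaces or horocycle flows.

## 1. The theorem

Let $\mathcal O$ be the regular octagon of side $2^{1/4}$, with one side horizontal and opposite sides glued by translation. Let $H$ be the set of holonomy vectors of its saddle connections. For $g\in G=SL_2(\mathbb R)$, the surface $g\mathcal O$ has holonomy set $gH$. Consider the slopes in a strip and in a square:

$$S_g(R)=\{y/x:(x,y)\in gH,\ 0<x\le R\},$$

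$$Q_g(R)=\{y/x:(x,y)\in gH,\ 0<x\le R,\ 0\le y\le R\}.$$

A *gap* is a pair $s<s'$ of adjacent slopes, and its *size* is $R^2(s'-s)$. The gaps have *limiting density* $f$ if, for all $t_1<t_2$, the proportion of gaps with size in $(t_1,t_2)$ tends to $\int_{t_1}^{t_2}f$ as $R\to\infty$.

Put $A_c(t)=2\operatorname{arcosh}\sqrt{t/c}$ for $t\ge c$, and $A_c(t)=0$ for $t<c$. For $t\ge1$ let

$$\begin{aligned}
L_1(t)&=\log t-A_4(t),\\
L_2(t)&=\max\{0,\ \log(t/\sqrt2)-A_{2\sqrt2}(t)\},\\
L_3(t)&=\log t-A_{4\sqrt2}(t)-\min\{A_{4\sqrt2}(t),\ \log\sqrt2\}.
\end{aligned}$$

Define $f(t)=0$ for $t<1$, and

$$f(t)=\frac{2}{3+\sqrt2}\cdot\frac{3L_1(t)+L_2(t)+L_3(t)}{t^2}\qquad(t\ge1).\tag{1}$$

**Theorem.** *Let $g\in G$.*

1. *For every bounded interval $I$ of positive length, $\#(S_g(R)\cap I)\sim C|I|R^2$, where $C>0$ is an absolute constant. The gaps of $S_g(R)\cap I$ have limiting density $f$.*

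2. *The gaps of $Q_g(R)$ have limiting density*
$$f_\square(t)=\frac12f(t)+\frac1{4t^{3/2}}\int_0^t\sqrt x\,f(x)\,dx.$$

3. *Both $f$ and $f_\square$ are continuous probability densities with values in $[0,\frac12]$. Each fails to be differentiable at exactly the seven points*
$$1,\quad\sqrt2,\quad2\sqrt2,\quad2+\sqrt2,\quad4,\quad4\sqrt2,\quad3+2\sqrt2,$$
*and is an elementary analytic function on each complementary interval.*

This contains the main theorem of Uyanik and Work [UW, Theorem 1.1] and their explicit density. Their L-shaped surface is one of the surfaces $g\mathcal O$. Since $\operatorname{arcosh}\sqrt{t/c}=\operatorname{artanh}\sqrt{1-c/t}$, formula (1) expands to their seven formulas $f_1,\dots,f_7$. Dilating a surface by $r$ multiplies the limiting gap sizes by $r^2$. For the octagon of side $1$, the densities are therefore $\sqrt2f(\sqrt2t)$ and $\sqrt2f_\square(\sqrt2t)$, with values in $[0,1]$.

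We prove both parts 1 and 2 because [UW] states its theorem for the square but computes the density for the strip. The identification of the two in [UW, §3.2] holds only for slopes at most $1$, the range used in later papers such as [KSW]. Part 1 proves their formula. Parts 2 and 3 prove their statement as worded.

### Previous proofs

The proof in [UW] follows Athreya–Cheung [AC] and Athreya–Chaika–Lelièvre [ACL]. It starts from the known Veech group and has four steps:

- Parametrize a Poincaré section for the horocycle flow, with one piece for each cusp.
- At every point of the section, find the "winning" holonomy vector, which gives the return time. Candidates are compared in pairs, and the exclusion of all other vectors is left to the reader.
- Invoke equidistribution for the return map, which rests on theorems of Sarnak and Dani–Smillie.
- Compute the areas cut from five polygons by moving hyperbolas, and differentiate.

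Berman, McAdam, Miller-Murthy, Uyanik and Wan [B+] carried out this scheme for all regular $2n$-gons. Kumanduri, Sanchez and Wang [KSW] showed that finitely many winners suffice on any Veech surface. Al Assal et al. [A+] gave an algorithm for finding the winners, which they call "often the most difficult step". They also treat arbitrary intervals of slopes, using expanding horocycle segments.

Other routes to the existence of limit laws use mixing (Marklof–Pollicott [MP]) or Palm distributions (Fu–Sanchez [FS]). These leave the octagon's density to be computed. Closest in spirit to this note is Taha's work on Hecke groups [T], which builds a Stern–Brocot tree of unimodular pairs and then a section. We also use unimodular pairs, but need neither the tree nor the section.

### What is new

The contribution is a simpler proof, together with the density $f_\square$.

- The section and the search for winners are replaced by a classification of empty triangles. It follows from the single inequality (4), which excludes all unwanted vectors at once.
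- The area computations disappear. In suitable coordinates, $L_1,L_2,L_3$ are the lengths of an interval with one or two intervals removed.

The remaining ingredients, Lemmas 1, 4 and 5, are classical. We need them only in weak forms, and we prove those in full. We assume only basic facts about Haar measure, $L^p$ spaces and the hyperbolic plane.

## 2. The holonomy vectors

Write $u\wedge v=\det(u,v)$ and $\kappa=1+\sqrt2=\cot(\pi/8)$. The sides and short diagonals of the octagon are

$$e_k=2^{1/4}\left(\cos\tfrac{k\pi}4,\ \sin\tfrac{k\pi}4\right),\qquad d_k=e_k+e_{k+1}\qquad(k\bmod 8).$$

Thus $e_k\wedge e_{k+j}=1,\sqrt2,1$ for $j=1,2,3$. Also $d_0=2^{-1/4}(\kappa,1)$ and $d_3=2^{-1/4}(-\kappa,1)$.

Let $\Gamma\subset G$ be generated by the rotation $\rho$ through $\pi/4$ and the shear $\sigma(x,y)=(x+2\kappa y,y)$. The shear fixes $e_0$ and sends $d_3$ to $d_0$. Hence $\tau=\sigma\rho^3$ satisfies

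$$\tau d_0=d_0,\qquad\tau e_1=-e_0=e_1-d_0,\qquad\tau e_0=e_0+d_0.\tag{2}$$

The following facts go back to Veech [V].

**Lemma 1.**

(a) *$\Gamma$ preserves $H$.*

(b) *Every ray from $0$ that meets $H$ contains a shortest vector of $H$. The set $\Lambda$ of these shortest vectors is the disjoint union of $\Gamma e_0$ and $\Gamma d_0$.*

(c) *If $u,v\in\Lambda$ are not parallel, then $|u\wedge v|\ge1$.*

(d) *$\Gamma$ is discrete, and $G/\Gamma$ has finite volume.*

*Proof.* Let $u$ be $e_0$ or $d_0$, and cut the octagon along its diagonals parallel to $u$. The pieces glue into cylinders, with the cone point only on their boundaries. So the saddle connections parallel to $u$ are sides or diagonals, and $u$ is a shortest one.

Measured by $|u\wedge\cdot\,|$, the heights of the cylinders are the nonzero numbers $|u\wedge e_k|$. These are $1,\sqrt2$ for $u=e_0$, and $1,\kappa$ for $u=d_0$. A saddle connection not parallel to $u$ crosses a sequence of whole cylinders. Thus, for all $v\in H$,

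$$|e_0\wedge v|\in\{0\}\cup[1,\infty),\qquad|d_0\wedge v|\in\{0,1\}\cup[2,\infty).\tag{3}$$

(a) The rotation $\rho$ is a symmetry of $\mathcal O$. The horizontal cylinders are the central rectangle and the union of the two trapezoids. Their ratios of circumference to height are $\kappa$ and $2\kappa$. Shearing each by $\sigma$ therefore fixes its boundary pointwise. This defines an affine automorphism of $\mathcal O$ with derivative $\sigma$.

(b) Take $v=(x,y)\in H$, and apply a power of $\rho$ so that $\kappa|y|\le x$. Suppose $0<\kappa y<x$. Then (3) gives

$$|v|^2-|\sigma^{-1}v|^2=4\kappa\,y(x-\kappa y)=4\kappa\,(e_0\wedge v)(v\wedge d_0)\ge4\kappa.$$

Symmetrically, if $0<-\kappa y<x$, then $\sigma$ lowers $|v|^2$ by at least $4\kappa$. We can rotate and shorten only finitely often, so some element of $\Gamma$ moves $v$ onto the ray of $e_0$ or $d_0$. With (a), this gives the shortest vectors and shows $\Lambda=\Gamma e_0\cup\Gamma d_0$. The two orbits differ, because $e_0\wedge e_2=\sqrt2$ while $d_0\wedge v\ne\sqrt2$ for all $v\in H$.

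(c) Move $u$ to $e_0$ or $d_0$, and use (3).

(d) If $\gamma\in\Gamma$ is near the identity, then (c) forces $\gamma e_0=e_0$ and $\gamma e_1=e_1$. So $\Gamma$ is discrete.

On the upper half-plane, $\sigma z=z+2\kappa$, while $\rho$ fixes $i$ and sends $\cot\theta$ to $\cot(\theta+\pi/4)$. In any $\Gamma$-orbit choose a point $z$ nearest to $i$. Every $\rho^kz$ is equally near, so $|\operatorname{Re}\rho^kz|\le\kappa$; otherwise $\sigma$ or $\sigma^{-1}$ would move it closer. The lines $\operatorname{Re}z=\pm\kappa$ and their images under powers of $\rho$ are the sides of the ideal octagon with vertices $\cot(j\pi/8)$, $0\le j<8$. Thus every orbit meets this ideal octagon, which has finite area. ∎

## 3. Consecutive pairs

When $u\wedge v>0$, say that a vector is *between* $u$ and $v$ if it equals $pu+qv$ with $p,q>0$.

**Lemma 2.** *Let $w,w'\in\Lambda$ satisfy $w\wedge w'=1$, and let $v\in\Lambda$ be between them.*

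(a) *We have $v=pw+qw'$ with $p,q\ge1$.*

(b) *If $u\in\Lambda$ satisfies $u\wedge w>0$ and $u\wedge w'>0$, then $w$ is between $u$ and $v$ and lies in the closed triangle with vertices $0,u,v$.*

*Proof.* The coefficients are $p=v\wedge w'$ and $q=w\wedge v$, so Lemma 1(c) gives (a). It also gives $u\wedge w'\ge1$ in (b), and hence

$$u\wedge v=p\,(u\wedge w)+q\,(u\wedge w')\ \ge\ u\wedge w+w\wedge v.\tag{4}$$

Therefore the positive coefficients in

$$w=\frac{w\wedge v}{u\wedge v}\,u+\frac{u\wedge w}{u\wedge v}\,v$$

have sum at most $1$. ∎

The equality in (4) is the Ptolemy relation for determinants. Its link with convexity is familiar from Penner's work [P].

Fix a linear form $\ell$ on $\mathbb R^2$. Call $(u,v)\in\Lambda^2$ *consecutive* if

- $u\wedge v>0$,
- $a=\ell(u)$ and $b=\ell(v)$ lie in $(0,1]$, and
- $\ell(w)>1$ for every $w\in\Lambda$ between $u$ and $v$.

For Farey fractions, consecutive pairs are described by $u\wedge v=1$ and $a+b>1$. Here is the rule for the octagon.

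**Proposition 3.** *The five pairs below lie in distinct $\Gamma$-orbits. A pair $(u,v)$ is consecutive if and only if, for some $j$, it lies in the $j$-th orbit and $(a,b)\in\Omega_j$.*

| $j$ | pair | $m_j=u\wedge v$ | mediants | region $\Omega_j\subset(0,1]^2$ |
|---|---|---|---|---|
| 1 | $(e_0,e_1)$ | $1$ | $u+v$ | $a+b>1$ |
| 2 | $(e_0,d_0)$ | $1$ | $u+v$ | $a+b>1$ |
| 3 | $(d_0,e_1)$ | $1$ | $u+v$ | $a+b>1$ |
| 4 | $(e_0,e_2)$ | $\sqrt2$ | $(u+v)/\sqrt2$ | $a+b>\sqrt2$ |
| 5 | $(e_0,e_3)$ | $1$ | $\sqrt2u+v,\ \ u+\sqrt2v$ | $\sqrt2a+b>1,\ \ a+\sqrt2b>1$ |

*Proof. The orbits.* Let $(u,v)$ be consecutive. Since $\ell\le1$ on the triangle $0,u,v$, this triangle is *empty*: it contains no vector of $\Lambda$ between $u$ and $v$. Emptiness is $\Gamma$-invariant, so we may assume that $u$ is $e_0$ or $d_0$.

Suppose $u=e_0$, so that $v=(x,y)$ has $y>0$. A power of $\sigma$ arranges $-\kappa<x/y\le\kappa$. Then $v$ equals $d_0$ or is between $d_0$ and $d_3$. In the chain

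$$d_0,\ e_1,\ e_2,\ e_3,\ d_3,$$

successive terms have determinant $1$, and every term $w$ has $u\wedge w>0$. By Lemma 2(b) and emptiness, $v$ is not between two successive terms. So $v\in\{d_0,e_1,e_2,e_3\}$.

Suppose $u=d_0$, so that $v$ is a positive multiple of some $e_1+rd_0$. By (2), a power of $\tau$ arranges $-1<r\le0$. Then $v$ equals $e_1$ or is between $e_1$ and $e_1-d_0=e_4$. Since $e_1\wedge e_4=d_0\wedge e_1=d_0\wedge e_4=1$, Lemma 2(b) forces $v=e_1$.

*The regions.* The listed mediants belong to $\Lambda$. Indeed, for the five representatives they are

$$d_0;\qquad\tau e_0;\qquad\tau^{-1}e_1;\qquad e_1;\qquad e_1,e_2.$$

In each row, successive terms of the chain ($u$, mediants, $v$) have determinant $1$. Let $a,b\in(0,1]$, so that $\ell$ is positive on the chain. Any other vector of $\Lambda$ between $u$ and $v$ is between two successive terms, one of which is a mediant. By Lemma 2(a), it has a larger value of $\ell$ than that mediant. So $(u,v)$ is consecutive exactly when $\ell>1$ on the mediants. This is the condition defining $\Omega_j$.

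*Distinctness.* Rows 2 and 3 differ from each other and from the rest because $\Gamma e_0\ne\Gamma d_0$. Row 4 has a different determinant. Rows 1 and 5 differ because $e_0+e_1\in\Lambda$, whereas $e_0+e_3=d_1/\kappa\notin\Lambda$. ∎

## 4. Counting an orbit of pairs

This section uses only Lemma 1(d). Let $X=G/\Gamma$, with the finite invariant measure $\mu$ induced by the Haar measure $dM_{11}\,dM_{12}\,dM_{21}/|M_{11}|$ on $G$. Put

$$D_R=\begin{pmatrix}1/R&0\\0&R\end{pmatrix},\qquad h_s=\begin{pmatrix}1&0\\-s&1\end{pmatrix}.$$

Throughout, $I$ is a bounded interval of positive length. The next proof combines the standard Mautner argument (see [BM]) with Margulis's thickening argument (see [EM]).

**Lemma 4.** *For real $\varphi\in C_c(X)$ and $z\in X$,*

$$\lim_{R\to\infty}\frac1{|I|}\int_I\varphi(D_Rh_sz)\,ds=\bar\varphi:=\frac1{\mu(X)}\int_X\varphi\,d\mu.$$

*Proof.* Let $B\subset G$ be the upper triangular subgroup, $N$ its unipotent subgroup, and $\varphi_R=\varphi\circ D_R$. For $\beta\in B$, the matrix $D_R\beta D_R^{-1}$ is $\beta$ with its upper right entry divided by $R^2$. Since $\varphi$ is uniformly continuous, $\|\varphi_R\circ\beta-\varphi_R\|_\infty$ tends to $0$ in two situations:

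- (i) as $R\to\infty$, for fixed $\beta\in N$;
- (ii) as $\beta\to1$ in $B$, uniformly in $R\ge1$.

Let $\xi$ be a weak-$*$ limit point of $\varphi_R$ in $L^\infty(X)$ as $R\to\infty$. By (i), $\xi$ is $N$-invariant. So the continuous function $K(M)=\langle\xi\circ M,\xi\rangle_{L^2}$ on $G$ is constant on each double coset $NMN$.

If $M_{21}=r\ne0$, then $M\in Nh_{-r}N$, so $K(M)=K(h_{-r})$. By continuity this identity also holds when $r=0$. Thus $K=\|\xi\|_2^2$ on $B$, and equality in Cauchy–Schwarz shows that $\xi$ is $B$-invariant. Now $K$ is constant on the dense set $Bh_1B=\{M_{21}\ne0\}$, hence on $G$. So $\xi$ is $G$-invariant, and therefore constant. Integrating gives $\xi=\bar\varphi$. By weak-$*$ compactness, $\varphi_R\to\bar\varphi$ weak-$*$.

Now choose $s$ uniformly in $I$. Independently, choose $\beta$ with a smooth density in a small neighbourhood of $1$ in $B$. The map $(\beta,s)\mapsto\beta h_s$ is a diffeomorphism onto an open subset of $G$, so the law of $\beta h_sz$ has a density in $L^1(X)$. Hence $\mathbb E\,\varphi_R(\beta h_sz)\to\bar\varphi$. By (ii), shrinking the neighbourhood makes this expectation arbitrarily close to $\mathbb E\,\varphi_R(h_sz)$, uniformly in $R\ge1$. ∎

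Write $x(v)$ for the first coordinate of $v$.

**Lemma 5.** *Let $g\in G$ and $u_0\wedge v_0=m>0$. Let $E$ have compact closure in $(0,\infty)^2$ and boundary of area zero. Then*

$$\frac1{R^2}\,\#\{(u,v)\in g\Gamma(u_0,v_0):\ (x(u),x(v))\in RE,\ \operatorname{slope}u\in I\}\longrightarrow\frac{|I|}{\mu(X)}\cdot\frac{\operatorname{area}E}{m}.$$

*Proof.* On the set of $M\in G$ with $x(Mu_0)>0$, use the coordinates

$$a=x(Mu_0),\qquad b=x(Mv_0),\qquad s=\operatorname{slope}(Mu_0).$$

In them, Haar measure is $da\,db\,ds/m$. This is immediate for the pair $(1,0),(0,m)$, and follows in general from right invariance.

Take nonnegative $\psi\in C_c((0,\infty)^2)$ and $\eta\in C_c((-1,1))$ with $\int\eta=1$. Define $F\in C_c(G)$ by $F=\psi(a,b)\eta(s)$, and put $\varphi(M\Gamma)=\sum_{\gamma\in\Gamma}F(M\gamma)$. Then $\varphi\in C_c(X)$ and $\int\varphi\,d\mu=m^{-1}\iint\psi$.

The matrix $D_Rh_s$ divides first coordinates by $R$ and sends a slope $s'$ to $R^2(s'-s)$. Since $\gamma\mapsto\gamma(u_0,v_0)$ is injective,

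$$\int_I\varphi(D_Rh_sg\Gamma)\,ds=\frac1{R^2}\sum_{(u,v)\in g\Gamma(u_0,v_0)}\psi\Big(\frac{x(u)}R,\frac{x(v)}R\Big)\,W_I(\operatorname{slope}u),$$

where $W_I(s')=R^2\int_I\eta(R^2(s'-s))\,ds$. By Lemma 4, both sides tend to $|I|\iint\psi/(m\,\mu(X))$.

Let $I^-\subset I\subset I^+$ be obtained by moving both endpoints of $I$ by a small fixed amount. For large $R$ we have $W_{I^-}\le\mathbf 1_I\le W_{I^+}$. So the same limit holds with $\mathbf 1_I$ in place of $W_I$. Finally, approximate $\mathbf 1_E$ from above and below by functions $\psi$. ∎

## 5. Proof of the theorem

### Part 1: the strip

Each slope in $S_g(R)$ comes from exactly one vector of $g\Lambda$ in the strip. By Lemma 1(c), distinct slopes differ by at least $R^{-2}$. Hence, for every $R>0$,

$$\#(S_g(R)\cap I)\le1+|I|R^2.\tag{5}$$

Take $\ell(v)=x(gv)/R$. The gaps of $S_g(R)\cap I$ correspond to the consecutive pairs $(u,v)$ with $\operatorname{slope}(gu)\in I$, apart from at most one pair at the right end of $I$. A pair in the $j$-th orbit gives a gap of size $m_j/(ab)$.

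By (5) with $\varepsilon R$ in place of $R$, at most $2+2\varepsilon^2|I|R^2$ gaps have $\min(a,b)\le\varepsilon$. Count the others by Proposition 3 and Lemma 5, and let $\varepsilon\to0$. For $0\le t_1<t_2\le\infty$ we obtain

$$\frac{\#\{\text{gaps of size in }(t_1,t_2)\}}{R^2}\longrightarrow\frac{|I|}{\mu(X)}\sum_{j=1}^5\frac1{m_j}\operatorname{area}\Big\{(a,b)\in\Omega_j:t_1<\frac{m_j}{ab}<t_2\Big\}.\tag{6}$$

The region $\Omega_4$ is a right triangle with both legs $2-\sqrt2$. The region $\Omega_5$ is the kite with vertices $(1,0)$, $(1,1)$, $(0,1)$, $(\sqrt2-1,\sqrt2-1)$. So for $(t_1,t_2)=(0,\infty)$ the sum in (6) is

$$\frac32+\frac{(2-\sqrt2)^2}{2\sqrt2}+(2-\sqrt2)=\frac{3+\sqrt2}2.\tag{7}$$

This proves the counting statement, with $C=(3+\sqrt2)/(2\mu(X))$.

To find the density, use the gap size $t$ as a coordinate. With $m=m_j$, put

$$a=\sqrt{m/t}\;e^{\theta},\qquad b=\sqrt{m/t}\;e^{-\theta},\qquad\text{so that}\qquad\frac{da\,db}m=\frac{dt\,d\theta}{t^2}.$$

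Row $j$ thus contributes $t^{-2}$ times the length of $\{\theta:(a,b)\in\Omega_j\}$. Two observations determine this length.

- The conditions $a,b\le1$ define an interval of length $\log(t/m)$ centred at $0$. It is empty if $t<m$.
- For $p,q>0$ we have $pa+qb=\sqrt{4pqm/t}\,\cosh\big(\theta+\frac12\log\frac pq\big)$. So $pa+qb\le1$ defines a possibly empty interval of length $A_{4pqm}(t)$ centred at $-\frac12\log\frac pq$. If $p,q\ge1$, it lies inside the first interval.

Nothing contributes for $t<1$. For $t\ge1$, each mediant removes one interval of the second kind.

- **Rows 1–3.** We remove a subinterval of length $A_4$, leaving $L_1$.
- **Row 4.** We remove a concentric interval of length $A_{2\sqrt2}$, leaving $L_2$.
- **Row 5.** We remove two subintervals of length $A_{4\sqrt2}$ whose centres are $\log\sqrt2$ apart, leaving $L_3$.

Summing and dividing by (7) gives (1), and shows that $\int f=1$.

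### Part 2: the square

The octagon is symmetric under $J(x,y)=(y,x)$, so $JgH=g'H$ with $g'=JgJ\in G$. Thus $Q_g(R)$ consists of $S_g(R)\cap[0,1]$ and the reciprocals of the elements of $S_{g'}(R)\cap(0,1)$. By part 1, each portion has asymptotically half of the gaps, and the first has limiting density $f$. Only one gap joins the two portions.

Choose a gap $s<s'$ of $S_{g'}(R)\cap(0,1)$ uniformly at random. Apply part 1 to all subintervals of $(0,1)$. It shows that $(s,R^2(s'-s))$ converges in law to an independent pair $(U,T)$, where $U$ is uniform on $(0,1)$ and $T$ has density $f$. In particular, $s'-s\to0$ in probability.

The gap between the reciprocals has size $R^2(s'-s)/(ss')$, which therefore converges in law to $T/U^2$. This variable has density

$$\int_0^1u^2f(tu^2)\,du=\frac1{2t^{3/2}}\int_0^t\sqrt x\,f(x)\,dx.$$

Averaging with $f$ gives the probability density $f_\square$.

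### Part 3: regularity

The $L_j$ are continuous and vanish at $1$, so $f$ is continuous. Since $0\le L_j(t)\le\log t\le t^2/5$, we have $f\le2/(3+\sqrt2)<\frac12$. The last display then gives $f_\square\le\sup f<\frac12$.

For $t>c$ we have $\cosh A_c(t)=2t/c-1$ and $A_c'(t)=1/\sqrt{t(t-c)}>1/t$. So $A_c$ is analytic except at $c$, where its right derivative is infinite. On $(1,\infty)$, each $L_j$ is therefore analytic except at the following points, where it is not differentiable.

- $L_1$ is singular at $4$.
- $L_2$ is singular at $2\sqrt2$. It also has corners at $\sqrt2$ and $2+\sqrt2$, the two simple zeros of $\log(t/\sqrt2)-A_{2\sqrt2}(t)$.
- $L_3$ is singular at $4\sqrt2$. It also has a corner at $3+2\sqrt2$, where $A_{4\sqrt2}$ crosses $\log\sqrt2$.

These six points are distinct, so no cancellation occurs. The seventh point is $t=1$, where $f$ has one-sided derivatives $0$ and $8/(3+\sqrt2)$.

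Since $f$ is continuous and vanishes near $0$, the function $f_\square-\frac12f$ is continuously differentiable. So $f_\square$ has the same seven points of non-differentiability.

Finally, on each piece $\sqrt x\,f(x)$ is a linear combination of $x^{-3/2}$, $x^{-3/2}\log x$ and the functions $x^{-3/2}A_c(x)$. All have elementary primitives. For the last, integration by parts gives

$$\int x^{-3/2}A_c(x)\,dx=-\frac{2A_c(x)}{\sqrt x}+\frac4{\sqrt c}\arctan\sqrt{x/c-1}\qquad(x>c).$$

So every piece of $f_\square$ is elementary and analytic. ∎
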